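\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ISE}{\mathrm{ISE}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title{A short proof of the asymptotic normality of joint maximum likelihood
estimation in a periodized Mat\'ern model}
\author{Claude}
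\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodized Mat\'ern process is observed at equispaced points of the circle.
Confirming a conjecture of Stein in this setting, Petit proved that the joint
maximum likelihood estimator of the regularity and the amplitude is
asymptotically normal. We give a short and elementary proof of this theorem.
The log-likelihood ratio is split into a term that is linear in the logarithms
of the eigenvalues of the covariance matrix and a sum of nonnegative terms.
One inequality, valid on the whole parameter space, then gives both strong
consistency and the exact rate, and the limit law follows by completing a
square. Petit's results on the integrated prediction error are also recovered,
without their restriction on the true regularity.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Kriging reconstructs a function from finitely many exact values by modeling it
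as a Gaussian process. The covariance function is usually selected by maximum
likelihood, often in the Mat\'ern family, whose spectral densities on $\RR^d$ are
\[
\omega\mapsto \phi\,(\alpha^2+|\omega|^2)^{-\nu-d/2}.
\]
The \emph{regularity}~$\nu$ and the \emph{amplitude}~$\phi$ fix the behavior at
high frequencies, on which~$\alpha$ has little effect. Dense observations on a
bounded domain mostly carry information on these frequencies, so~$\nu$
and~$\phi$ are the parameters to be learned.

\citet[Section~6.7]{stein1999} studied a periodic version of the model,
observed on a grid. He derived the asymptotics of the Fisher information and
conjectured a normal limit for the joint estimator of~$(\nu,\phi)$.
Consistency of the estimator of~$\nu$, with the other parameters fixed, was
obtained by \citet{chen2021} on the torus and by \citet{korte2024} on closed
manifolds. \citet{petit2025} proved the conjecture on the circle, for~$\nu$
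and~$\alpha$ estimated in compact intervals and~$\phi$ unrestricted. He also
deduced that estimating the parameters does not increase the integrated
prediction error, to first order. His proof of consistency and asymptotic
normality takes more than twenty lemmas. It uses a uniform strong law for
triangular arrays, entropy bounds, a functional central limit theorem, and third
derivatives of the likelihood.

Two recent preprints treat the harder case of non-periodic fields.
\citet{simas2026} estimate the scale and the roughness on a grid, the other
parameters being fixed. Their analysis rests on generalized locally Toeplitz
sequences and on low-rank approximations at low frequencies.
\citet{castruccio2026} develops a general efficiency theory, which allows
irregular designs and estimated nuisance parameters. There, an unknown
regularity calls for an extra step that localizes the
maximizer.\footnote{These descriptions are based on the accounts of the proofs
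given in the opening sections of the two preprints.}

The purpose of this article is to prove Petit's theorem by a much shorter
argument. The likelihood is not profiled, and the log-determinant and the
quadratic form are never approximated separately. An exact identity,
\eqref{eq:identity} below, reduces the problem to bounding a linear term from
above and a nonnegative term from below. The two bounds hold on the whole
parameter space, so no preliminary consistency result is needed. The proof takes
four short lemmas. From probability theory, it uses only moment inequalities,
the Borel--Cantelli lemma and Lyapunov's central limit theorem. No result from
the works above is assumed.

The theorems are Petit's, up to a few improvements that come at no cost. These
are an almost sure rate, moment bounds, the limit law on the boundary of the
parameter space, and the removal of the condition~$\nu_0>1/2$ for prediction.
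The general devices that we use are classical and are credited in
Section~\ref{sec:idea}.

Section~\ref{sec:context} describes the model and the estimator.
Section~\ref{sec:fourier} recalls the earlier approach and explains the present
one. The results are stated in Section~\ref{sec:results} and discussed in
Section~\ref{sec:concl}. Appendix~\ref{app:proofs} contains the proofs.

\section{Gaussian process interpolation on the circle}\label{sec:context}

\subsection{Framework}

For $\theta=(\nu,\phi,\alpha)\in(0,+\infty)^3$, the periodized Mat\'ern
covariance function is
\[
k_\theta(x)=\sum_{j\in\ZZ}c_j(\theta)\,e^{2\pi ijx},
\qquad
c_j(\theta)=\frac{\phi}{(\alpha^2+j^2)^{\nu+1/2}}.
\]
The data are the values $Z=(\xi(l/n))_{0\le l<n}$ of a real process~$\xi$
on~$[0,1]$. Write $K_\theta=(k_\theta((l-l')/n))_{0\le l,l'<n}$. The kriging
predictor and its integrated squared error are
\[
\hat\xi_{\nu,\alpha}(x)=\sum_{l=0}^{n-1}k_\theta(x-l/n)\,(K_\theta^{-1}Z)_l,
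\qquad
\ISE_n(\nu,\alpha)=\int_0^1(\xi-\hat\xi_{\nu,\alpha})^2 .
\]
The amplitude cancels in these expressions.

\subsection{Maximum likelihood estimation}

Let $N,A\subset(0,+\infty)$ be compact intervals and
$\Theta=N\times(0,+\infty)\times A$. The interval~$A$ may be a single point. A
maximum likelihood estimator $\hat\theta_n=(\hat\nu_n,\hat\phi_n,\hat\alpha_n)$
is any measurable minimizer over~$\Theta$ of
\[
\LL_n(\theta)=n^{-1}\left(\ln\det K_\theta+Z\tr K_\theta^{-1}Z\right).
\]
The minimum is attained when $Z\ne0$. Indeed, the minimization in~$\phi$ is
explicit and leaves a continuous function on the compact set~$N\times A$.

\section{Studying the likelihood using discrete Fourier transforms}\label{sec:fourier}

\subsection{The spectrum of $K_\theta$}

The matrices~$K_\theta$ are circulant and have a common basis of eigenvectors.
Their eigenvalues are, for $0\le m<n$,
\begin{equation}\label{eq:eigen}
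\lambda_m(\theta)=n\sum_{j\in\ZZ}c_{m+nj}(\theta)=\phi\,n^{-2\nu}e^{g_m(\nu,\alpha)},
\qquad
g_m(\nu,\alpha)=\ln\sum_{j\in\ZZ}
\Bigl(\frac{\alpha^2}{n^2}+\Bigl(\frac mn+j\Bigr)^2\Bigr)^{-\nu-1/2}.
\end{equation}
If $\xi\sim\mathrm{GP}(0,k_{\theta_0})$, with
$\theta_0=(\nu_0,\phi_0,\alpha_0)$, then
\begin{equation}\label{eq:lik}
n\LL_n(\theta)=\sum_{m=0}^{n-1}
\Bigl(\ln\lambda_m(\theta)+X_m\frac{\lambda_m(\theta_0)}{\lambda_m(\theta)}\Bigr),
\end{equation}
where $X_0,\dots,X_{n-1}$ are independent $\chi^2_1$ variables that do not
depend on~$\theta$. These standard facts are checked in
Appendix~\ref{sec:circulant}. The dependence on~$n$ of the quantities indexed
by~$m$ is left implicit.

\subsection{The approach by the profile likelihood}

\citet{petit2025} minimizes~\eqref{eq:lik} in~$\phi$ and studies the limit of
the resulting criterion. This requires uniform limit theorems for
$\sum_mX_m\lambda_m(\theta_0)/\lambda_m(\theta)$. After rescaling, the weights
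in this sum are of order $(m/n)^{2(\nu-\nu_0)}$ for $1\le m\le n/2$. The
function $x^{2(\nu-\nu_0)}$ is integrable at zero only if $\nu>\nu_0-1/2$, and
square integrable only if $\nu>\nu_0-1/4$. The proof therefore has several
stages. Small values of~$\nu$ are excluded, a uniform strong law gives
consistency, a functional central limit theorem gives a rate close
to~$n^{-1/4}$, and a third-order expansion concludes. The threshold~$1/2$ is
familiar from long-memory time series \citep{robinson1995}.

\subsection{Splitting the likelihood ratio}\label{sec:idea}

We compare $\theta=(\nu,\phi,\alpha)$ with $(\nu_0,\phi_0,\alpha)$, keeping the
same value of~$\alpha$. Set
\[
r_m=\ln\frac{\lambda_m(\nu,\phi,\alpha)}{\lambda_m(\nu_0,\phi_0,\alpha)},
\qquad
Y_m=X_m\frac{\lambda_m(\nu_0,\phi_0,\alpha_0)}{\lambda_m(\nu_0,\phi_0,\alpha)},
\qquad
\rho(r)=e^{-r}-1+r\ge0 .
\]
By~\eqref{eq:lik}, the difference
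$D_n(\theta)=n\LL_n(\nu,\phi,\alpha)-n\LL_n(\nu_0,\phi_0,\alpha)$ satisfies
\begin{equation}\label{eq:identity}
D_n(\theta)=
\underbrace{\sum_{m=0}^{n-1}(1-Y_m)\,r_m}_{D_n^{\lin}(\theta)}
\;+\;
\underbrace{\sum_{m=0}^{n-1}Y_m\,\rho(r_m)}_{D_n^{+}(\theta)} .
\end{equation}
The singular weights~$e^{-r_m}$ appear only in~$D_n^+$. All the terms of this
sum are nonnegative, so a lower bound may use any frequencies we like. Two bands
of frequencies suffice, one for each parameter. The sum~$D_n^{\lin}$ involves
only the logarithms of the weights, which are square summable on average for
every~$\nu$. With the coordinates~$t\in\RR^2$ defined in~\eqref{eq:t}, we shall
see that $D_n^{\lin}$ is at most of order $\sqrt n\,|t|$, whereas $D_n^+$ is at
least of order $n|t|^2/(1+|t|)$. Since $D_n(\hat\theta_n)\le0$, the rate
$n^{-1/2}$ follows at once.

The ingredients of this argument have a history. Identity~\eqref{eq:identity} is
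the usual expansion of the likelihood of a gamma regression with logarithmic
link \citep[see][for this model]{mccullagh1989}. Deriving a rate from
$D_n(\hat\theta_n)\le0$ is the ``basic inequality'' method \citep{geer2000}. We
bound a supremum over~$\nu$ by the integral of a derivative, as in the
quasi-likelihood analysis of \citet{yoshida2011}. The final comparison with the
minimizer of a quadratic function follows \citet{pollard1985}. The
coordinates~$t$ are essentially those of \citet{stein1999}; see also
\citet{brouste2018}. The two bands express that~$\nu$ changes the shape of the
spectrum, a property that \citet{castruccio2026} also uses for localization.

\subsection{Two limiting functions}

As in \citet{stein1999} and \citet{petit2025}, the limits are written in terms of
\[
\gamma(s;x)=\sum_{j\in\ZZ}|x+j|^{-s},
\qquad
\psi_\nu(x)=\frac{\sum_{j\in\ZZ}|x+j|^{-2\nu-1}\ln|x+j|}{\gamma(2\nu+1;x)},
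\]
for $s>1$, $\nu>0$ and $0<x<1$.

\section{Main results}\label{sec:results}

\subsection{Standing assumptions}

From now on, $\xi$ is a measurable centered Gaussian process with covariance
function~$k_{\theta_0}$, where $\theta_0\in(0,+\infty)^3$ and $\nu_0\in N$. We
do not assume that $\alpha_0\in A$. For $V$ uniform on $(0,1)$, write
\[
\mu=\EE\bigl(\psi_{\nu_0}(V)\bigr),\qquad \sigma^2=\var\bigl(\psi_{\nu_0}(V)\bigr).
\]
Lemma~\ref{lem:score} shows that $0<\sigma<+\infty$. The four theorems below
contain those with the same numbers in \citet{petit2025}.

\subsection{Convergence rates of maximum likelihood estimation}

The first result includes strong consistency.

\begin{theorem}\label{thm:consistency}
For every $\beta<1/2$, both $\hat\nu_n-\nu_0$ and $\hat\phi_n-\phi_0$ are almost
surely $o(n^{-\beta})$. For every $p\ge2$, we have
$\EE|\hat\nu_n-\nu_0|^p=O(n^{-p/2})$.
\end{theorem}

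The proof is in Appendix~\ref{sec:proof_consistency}. The next statement is the
main theorem. It is proved in Appendix~\ref{sec:proof_normality}.

\begin{theorem}\label{thm:normality}
If $\nu_0$ is an interior point of~$N$, then
\[
\sqrt{2n}
\begin{pmatrix}
\dfrac{\hat\phi_n-\phi_0}{2\phi_0}-(\ln n+\mu)(\hat\nu_n-\nu_0)\\[8pt]
\sigma\,(\hat\nu_n-\nu_0)
\end{pmatrix}
\leadsto\Ncal(0,I_2).
\]
\end{theorem}

\begin{remark}
The assumption that $\nu_0$ is interior is made in
\citet[Appendix~B.1]{petit2025}, and it is necessary. Let
$(G_1,G_2)\sim\Ncal(0,I_2)$. Our proof shows that the limit is
$(G_1,\max(G_2,0))$ if $\nu_0=\min N<\max N$, and $(G_1,\min(G_2,0))$ if
$\nu_0=\max N>\min N$.
\end{remark}

\subsection{Convergence rates of the integrated squared error}

The estimates behind Theorem~\ref{thm:consistency} also give the prediction
error. For $\nu>(\nu_0-1)/2$, let
$\mathcal C_{\nu_0}(\nu)=\int_0^1\vartheta_{\nu;\nu_0}$, where
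\[
\vartheta_{\nu;\nu_0}
=\gamma(2\nu_0+1;\cdot)
+\frac{\gamma(4\nu+2;\cdot)\,\gamma(2\nu_0+1;\cdot)}{\gamma^2(2\nu+1;\cdot)}
-2\,\frac{\gamma(2\nu+2\nu_0+2;\cdot)}{\gamma(2\nu+1;\cdot)} .
\]

\begin{theorem}\label{thm:fixed}
Fix $\nu,\alpha>0$. Then $\EE(\ISE_n(\nu,\alpha))$ is $O(n^{-4\nu-2})$ if
$\nu<(\nu_0-1)/2$, and $O(n^{-2\nu_0}\ln n)$ if $\nu=(\nu_0-1)/2$. If
$\nu>(\nu_0-1)/2$, then
\[
n^{2\nu_0}\,\EE\bigl(\ISE_n(\nu,\alpha)\bigr)\to\phi_0\,\mathcal C_{\nu_0}(\nu)<+\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:estimated}
With estimated parameters,
$n^{2\nu_0}\,\EE\bigl(\ISE_n(\hat\nu_n,\hat\alpha_n)\bigr)\to\phi_0\,\mathcal C_{\nu_0}(\nu_0)$.
\end{theorem}

Both results hold for all $\nu_0>0$. They are proved in
Appendix~\ref{sec:proof_error}, which is not needed for the main theorem.

\section{Conclusion and perspectives}\label{sec:concl}

Strong consistency and asymptotic normality were obtained from
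identity~\eqref{eq:identity} and from bounds on four derivatives of the
functions~$g_m$. The integrability thresholds $\nu_0-1/2$ and $\nu_0-1/4$ play
no role, because the singular weights never have to be bounded from above away
from the truth.

The argument relies on the common eigenvectors of the matrices~$K_\theta$. It
does not replace the non-periodic analyses of \citet{simas2026} and
\citet{castruccio2026}, and we have not revisited the deterministic setting of
\citet[Section~6]{petit2025}. On the $d$-dimensional torus, with $n^d$
observations, the effect of~$\alpha$ would be measured by
$\sum_{|m|\le n}(1+|m|)^{-2}$. This sum is negligible compared with
$n^{d/2}/\ln n$ exactly when $d\le3$. We expect the proof to extend to these
dimensions, but this is not carried out here.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Notations}

Throughout, $n\ge2$, the index~$m$ ranges over $\{0,\dots,n-1\}$, and~$j$ ranges
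over~$\ZZ$. The constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ are
deterministic. They depend only on $\theta_0$, $N$, $A$, and on the order~$p$ of
a moment when there is one. We write $\approx$ when both $\lesssim$ and
$\gtrsim$ hold. Let $\nu_{\min}=\min N$, and let $A'\subset(0,+\infty)$ be the
smallest interval containing $A$ and~$\alpha_0$. Define
\[
d_m=\frac{1+\min(m,n-m)}{n}\in[1/n,1],
\qquad
\epsilon_m=(nd_m)^{-2},
\qquad\text{so that}\quad \sum_m\epsilon_m\le4,
\]
and
\[
u_{m,j}(\alpha)=\ln\Bigl(\frac{\alpha^2}{n^2}+\Bigl(\frac mn+j\Bigr)^2\Bigr),
\qquad
w_{m,j}(\nu,\alpha)=e^{-(\nu+1/2)u_{m,j}(\alpha)-g_m(\nu,\alpha)} .
\]
By~\eqref{eq:eigen}, $w_m=(w_{m,j})_j$ is a probability distribution on~$\ZZ$.
For $m\ge1$, we have $g_{n-m}=g_m$ and $w_{n-m,j}=w_{m,-1-j}$.

Averages over~$m$ are treated by dominated convergence, writing
$n^{-1}\sum_mF_m=\int_0^1F_{\lfloor nx\rfloor}\dd x$. For fixed $x\in(0,1)$ and
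$m=\lfloor nx\rfloor$, we have
\begin{equation}\label{eq:pointwise}
\min(x,1-x)\le d_m\to\min(x,1-x),
\qquad
\sup_{j\in\ZZ,\ \alpha\in A'}\bigl|u_{m,j}(\alpha)-2\ln|x+j|\bigr|\to0,
\end{equation}
because $|m/n-x|\le1/n$ and $|x+j|\ge\min(x,1-x)$. Limits may then be taken term
by term in the series for $e^{g_m}$ and $\partial_\nu e^{g_m}$. Indeed, for
fixed~$x$ and large~$n$, their terms are bounded by a multiple of
$(1+|j|)^{-1-\nu_{\min}}$, uniformly on $N\times A'$.

\subsection{Circulant matrices and useful facts}\label{sec:circulant}

Let $e_m=(e^{2\pi iml/n})_{0\le l<n}$. Inserting the Fourier series
of~$k_\theta$ and summing over~$l$ gives
\begin{equation}\label{eq:alias}
\sum_{l=0}^{n-1}k_\theta(x-l/n)\,e^{2\pi iml/n}
=\lambda_m(\theta)\sum_jw_{m,j}(\nu,\alpha)\,e^{2\pi i(m+nj)x}.
\end{equation}
For $x$ on the grid, this reads $K_\theta e_m=\lambda_m(\theta)e_m$. As
$K_\theta$ and $\lambda_m(\theta)$ are real, the Hartley vector
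$v_m=n^{-1/2}(\operatorname{Re}e_m+\operatorname{Im}e_m)$ is an eigenvector for
the same eigenvalue. The $v_m$ are orthonormal, since
$(\cos a+\sin a)(\cos b+\sin b)=\cos(a-b)+\sin(a+b)$. Hence the variables
$X_m=(v_m\tr Z)^2/\lambda_m(\theta_0)$ are independent and $\chi_1^2$
distributed, and \eqref{eq:lik} holds.

\begin{lem}\label{lem:g}
On $N\times A'$, we have
\[
\partial_\nu g_m=-2\ln d_m+O(1),
\qquad
|\partial_\nu^2g_m|\lesssim1,
\qquad
|\partial_\alpha g_m|+|\partial_\alpha\partial_\nu g_m|\lesssim\epsilon_m .
\]
\end{lem}

\begin{proof}
By symmetry, assume that $m\le n/2$. Then $|m+nj|\ge n|j|/2\ge m$ for $j\ne0$,
and $e^{u_{m,0}}\approx d_m^2$. Thus $q_j=e^{u_{m,j}-u_{m,0}}$ satisfies
\begin{equation}\label{eq:q}
q_j\ge1,\qquad q_j\gtrsim(j/d_m)^2\ge j^2,
\qquad w_{m,j}\le w_{m,j}/w_{m,0}=q_j^{-\nu-1/2}.
\end{equation}
View $u=(u_{m,j})_j$ and $u'=\partial_\alpha u$ as random variables on~$\ZZ$
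under~$w_m$, and write $\langle\cdot\rangle$ for the mean. We have
$0<u'_{m,j}=2\alpha/(\alpha^2+(m+nj)^2)\lesssim\epsilon_m$, and
\[
\bigl\langle(u-u_{m,0})^2\bigr\rangle
\le\sum_{j\ne0}q_j^{-\nu_{\min}-1/2}\ln^2q_j
\lesssim\sum_{j\ne0}q_j^{-(\nu_{\min}+1)/2}
\lesssim\sum_{j\ne0}|j|^{-\nu_{\min}-1}\lesssim1 .
\]
So $\langle u\rangle=2\ln d_m+O(1)$ and $\var(u)\lesssim1$. The series for
$e^{g_m}$ can be differentiated term by term, as the differentiated series
converge locally uniformly. This gives
\begin{gather*}
\partial_\nu g_m=-\langle u\rangle,\qquad
\partial_\nu^2g_m=\var(u),\qquad
\partial_\alpha g_m=-(\nu+\tfrac12)\langle u'\rangle,\\
\partial_\alpha\partial_\nu g_m=-\langle u'\rangle+(\nu+\tfrac12)\cov(u,u').
\end{gather*}
The bounds follow, using the Cauchy--Schwarz inequality for the covariance.
\end{proof}

\begin{lem}\label{lem:score}
We have $0<\sigma<+\infty$. Set
$\psi_{m,n}=-\frac12\partial_\nu g_m(\nu_0,\alpha_0)$ and
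\[
z_m=\begin{pmatrix}1\\(\mu-\psi_{m,n})/\sigma\end{pmatrix},
\qquad
S_n=\frac1{\sqrt n}\sum_m(X_m-1)z_m,
\qquad
J_n=\frac1n\sum_mX_mz_mz_m\tr .
\]
Then $|z_m|\lesssim\ln n$ and $n^{-1}\sum_mz_mz_m\tr\to I_2$. Moreover,
$S_n\leadsto\Ncal(0,2I_2)$, and $J_n\to I_2$ in probability.
\end{lem}

\begin{proof}
Lemma~\ref{lem:g} gives $\psi_{m,n}=\ln d_m+O(1)$, and \eqref{eq:pointwise}
gives $\psi_{\lfloor nx\rfloor,n}\to\psi_{\nu_0}(x)$. Hence
$\psi_{\nu_0}(x)=\ln\min(x,1-x)+O(1)$. This function is square integrable and
not almost everywhere constant, so $0<\sigma<+\infty$. It also follows that
$|z_m|\lesssim\ln n$.

Since $|\psi_{\lfloor nx\rfloor,n}|\lesssim1+|\ln\min(x,1-x)|$, dominated
convergence shows that the averages of $\psi_{m,n}$ and $\psi_{m,n}^2$ tend to
$\mu$ and $\mu^2+\sigma^2$. That is, $n^{-1}\sum_mz_mz_m\tr\to I_2$. We have
$\var(X_m)=2$ and $n^{-3/2}\sum_m|z_m|^3\lesssim n^{-1/2}\ln^3n\to0$, so
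Lyapunov's theorem applies to~$S_n$. Finally, $\EE J_n\to I_2$, and the entries
of~$J_n$ have variance $O(n^{-1}\ln^4n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:consistency}}\label{sec:proof_consistency}

For $\theta\in\Theta$, write $h=\nu-\nu_0$ and
\begin{equation}\label{eq:t}
t=t(\theta)=\begin{pmatrix}t_1\\t_2\end{pmatrix}
=\begin{pmatrix}\ln(\phi/\phi_0)-2(\ln n+\mu)h\\2\sigma h\end{pmatrix},
\qquad \hat t_n=t(\hat\theta_n).
\end{equation}
By~\eqref{eq:eigen},
\begin{equation}\label{eq:r}
r_m=t_1+2\mu h+\int_{\nu_0}^\nu\partial_\nu g_m(s,\alpha)\dd s .
\end{equation}
By Lemma~\ref{lem:g}, replacing $\alpha$ with $\alpha_0$ changes the integral by
$O(\epsilon_m|h|)$. Taylor's formula then gives
\begin{equation}\label{eq:taylor}
r_m=t\tr z_m+\int_{\nu_0}^\nu(\nu-s)\,\partial_\nu^2g_m(s,\alpha_0)\dd s
+O(\epsilon_m|t|).
\end{equation}
Since $Y_m=X_me^{g_m(\nu_0,\alpha_0)-g_m(\nu_0,\alpha)}$, the same lemma and
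\eqref{eq:r} also give
\begin{equation}\label{eq:rough}
Y_m\approx X_m,\qquad|Y_m-X_m|\lesssim\epsilon_mX_m,\qquad|r_m|\lesssim|t|\ln n .
\end{equation}

\subsubsection{Bounding the nonnegative term}

For $0<\delta<1/8$, consider the two bands
\[
B_1=\{m:0\le m<\delta n\},\qquad B_2=\{m:n/4\le m\le n/2\}.
\]
Each has at least $\delta n$ elements when $n\ge1/\delta$.

\begin{lem}\label{lem:positive}
There is a $\delta$, depending only on $\theta_0$, $N$ and $A$, such that for all
$n\ge1/\delta$ and $\theta\in\Theta$,
\[
D_n^+(\theta)\gtrsim\frac{|t|^2}{1+|t|}\,\min_{i=1,2}\sum_{m\in B_i}X_m .
\]
\end{lem}

\begin{proof}
Let $m\in B_1$ and $m'\in B_2$, so that $d_m\le2\delta$ and $1/4\le d_{m'}\le1$.
By Lemma~\ref{lem:g}, we can fix $\delta$ so small that
$\partial_\nu g_m-\partial_\nu g_{m'}\ge1$ on $N\times A'$. Moreover,
$|\partial_\nu g_{m'}|\lesssim1$. Hence \eqref{eq:r} yields
\[
|h|\le|r_m-r_{m'}|,\qquad|t_1|\lesssim|r_{m'}|+|h| .
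\]
So there is a constant $c>0$ such that $\max(|r_m|,|r_{m'}|)\ge c|t|$ for every
such pair $(m,m')$. It follows that $|r_m|\ge c|t|$ on all of~$B_1$ or on all
of~$B_2$. Keep only the terms of that band in~$D_n^+$. To conclude, use
$Y_m\gtrsim X_m$ and the elementary bound $\rho(r)\gtrsim r^2/(1+|r|)$, whose
right-hand side increases with~$|r|$.
\end{proof}

\subsubsection{Bounding the linear term}

For $b\in\RR^n$, let $Q(b)=n^{-1/2}\sum_m(X_m-1)b_m$. Define
$W_n(s)=Q\bigl((\partial_\nu^2g_m(s,\alpha_0))_m\bigr)$ and
\[
T_n=|S_n|+\|W_n\|_{L^2(N)}+|Q(\one_{B_1})|+|Q(\one_{B_2})|+\sum_m\epsilon_m(1+X_m).
\]
This random variable does not depend on~$\theta$.

\begin{lem}\label{lem:linear}
For every $p\ge2$, we have $\EE\,T_n^p\lesssim1$. For all $\theta\in\Theta$,
\begin{equation}\label{eq:linear}
\bigl|D_n^{\lin}(\theta)+\sqrt n\,t\tr S_n\bigr|
\lesssim T_n\,|t|\,\bigl(\sqrt{n|h|}+\ln n\bigr).
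\end{equation}
In particular, $|D_n^{\lin}(\theta)|\lesssim\sqrt n\,|t|\,T_n$.
\end{lem}

\begin{proof}
For $|a|\le1/4$, we have $\EE e^{a(X_m-1)}=e^{-a}(1-2a)^{-1/2}\le e^{2a^2}$. By
independence, $\EE e^{\pm Q(b)/4}\le e^{1/8}$ when $n^{-1}\sum_mb_m^2=1$. By
homogeneity, $\EE|Q(b)|^p\lesssim(n^{-1}\sum_mb_m^2)^{p/2}$ for every~$b$. With
Lemmas~\ref{lem:g} and~\ref{lem:score}, this bounds the $p$-th moments of $S_n$,
of $Q(\one_{B_i})$, and of $W_n(s)$ for each $s\in N$. H\"older's inequality
then gives $\EE\|W_n\|_{L^2(N)}^p\lesssim\int_N\EE|W_n(s)|^p\dd s\lesssim1$. The
last term of $T_n$ is handled by Minkowski's inequality.

By~\eqref{eq:rough}, replacing $Y_m$ with $X_m$ changes $D_n^{\lin}$ by
$O(T_n|t|\ln n)$. Next, \eqref{eq:taylor} gives
\[
\sum_m(1-X_m)r_m
=-\sqrt n\,t\tr S_n-\sqrt n\int_{\nu_0}^\nu(\nu-s)W_n(s)\dd s+O(T_n|t|).
\]
By the Cauchy--Schwarz inequality, the integral is at most $|h|^{3/2}T_n$ in
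absolute value. This proves~\eqref{eq:linear}, as $|h|\lesssim|t|$. The last
claim follows since $h$ is bounded and $|S_n|\le T_n$.
\end{proof}

\subsubsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Let $n\ge1/\delta$. We have $D_n(\hat\theta_n)\le0$, because
$(\nu_0,\phi_0,\hat\alpha_n)\in\Theta$. We also have
$\sum_{m\in B_i}X_m\ge\delta n-\sqrt n\,T_n$. Lemmas~\ref{lem:positive}
and~\ref{lem:linear} therefore give
\[
\frac{|\hat t_n|^2}{1+|\hat t_n|}\,\bigl(\delta n-\sqrt n\,T_n\bigr)
\lesssim\sqrt n\,|\hat t_n|\,T_n .
\]
Move the term in $T_n$ to the right-hand side and use
$|\hat t_n|^2/(1+|\hat t_n|)\le|\hat t_n|$. This yields
\begin{equation}\label{eq:rate}
\min(1,|\hat t_n|)\lesssim T_n/\sqrt n .
\end{equation}
Since $|\hat\nu_n-\nu_0|\lesssim\min(1,|\hat t_n|)$, the moment bounds follow.
For $0<\beta<1/2$, Markov's inequality gives
$\PP(|\hat t_n|>n^{-\beta})\lesssim n^{-p(1/2-\beta)}$, which is summable for
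large~$p$. By the Borel--Cantelli lemma, $|\hat t_n|\le n^{-\beta}$ for all
large~$n$, almost surely. Finally,
$|\ln(\hat\phi_n/\phi_0)|\lesssim|\hat t_n|\ln n$, and $\beta<1/2$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normality}}\label{sec:proof_normality}

\begin{proof}[Proof of Theorem~\ref{thm:normality}]
Let $\theta_n\in\Theta$ be any random sequence such that $t=t(\theta_n)$ is
$O_\PP(n^{-1/2})$. By~\eqref{eq:linear},
$D_n^{\lin}(\theta_n)=-\sqrt n\,t\tr S_n+o_\PP(1)$.

The event $|t|\ln n\le1$ has probability tending to one. On this event, the
$r_m$ are bounded, so $\rho(r_m)=r_m^2/2+O(|r_m|^3)$. By~\eqref{eq:taylor} and
Lemma~\ref{lem:g}, $r_m=t\tr z_m+O(|t|^2+\epsilon_m|t|)$. Together
with~\eqref{eq:rough} and $|z_m|\lesssim\ln n$, this gives
\[
\bigl|Y_m\rho(r_m)-\tfrac12X_m(t\tr z_m)^2\bigr|
\lesssim X_m\bigl(|t|^3\ln^3n+\epsilon_m|t|^2\ln^2n\bigr).
\]
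The sum of the right-hand sides is $O_\PP(n^{-1/2}\ln^3n)$. Hence
$D_n^+(\theta_n)=\frac n2\,t\tr J_nt+o_\PP(1)$. Since $J_n\to I_2$ in
probability, adding the two terms gives
\begin{equation}\label{eq:square}
D_n(\theta_n)=\tfrac12\bigl|\sqrt n\,t(\theta_n)-S_n\bigr|^2-\tfrac12|S_n|^2+o_\PP(1).
\end{equation}

By~\eqref{eq:rate}, this applies to $\hat\theta_n$. It also applies to the
parameter $\theta_n^\ast$ defined by $t(\theta_n^\ast)=S_n/\sqrt n$ and
$\alpha=\hat\alpha_n$. Indeed, \eqref{eq:t} maps $N\times(0,+\infty)$ onto
$\RR\times2\sigma(N-\nu_0)$ and $\nu_0$ is interior, so $\theta_n^\ast$ is a
well-defined point of~$\Theta$ with probability tending to one. (Otherwise, set
$\theta_n^\ast=\hat\theta_n$.) The two parameters have the same~$\alpha$, so
$D_n(\hat\theta_n)\le D_n(\theta_n^\ast)$. By~\eqref{eq:square}, this says that
\[
\bigl|\sqrt n\,\hat t_n-S_n\bigr|^2\le o_\PP(1).
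\]
Lemma~\ref{lem:score} then gives $\sqrt{2n}\;\hat t_n/2\leadsto\Ncal(0,I_2)$.
It remains to observe that $\ln(\hat\phi_n/\phi_0)=O_\PP(n^{-1/2}\ln n)$, so
$\ln(\hat\phi_n/\phi_0)=(\hat\phi_n-\phi_0)/\phi_0+O_\PP(n^{-1}\ln^2n)$.
\end{proof}

For the remark following the theorem, suppose that $\nu_0$ is an endpoint of a
nondegenerate interval~$N$. Then $\sqrt n\,\hat t_n$ lies in the half-plane
$\{y_2\ge0\}$ or in $\{y_2\le0\}$, depending on the endpoint. Let $\bar S_n$ be
the projection of $S_n$ on this half-plane, and define $\theta_n^\ast$ with
$\bar S_n$ in place of~$S_n$. For $y$ in the half-plane,
$|y-S_n|^2\ge|y-\bar S_n|^2+|\bar S_n-S_n|^2$. The same comparison therefore
gives $\sqrt n\,\hat t_n=\bar S_n+o_\PP(1)$, and the remark follows.

\subsection{Proofs of Theorems~\ref{thm:fixed} and~\ref{thm:estimated}}\label{sec:proof_error}

A superscript~$0$ denotes evaluation at $(\nu_0,\alpha_0)$, and $\|\cdot\|$ is
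the norm of $\ell^2(\ZZ)$. Write $Z=\sum_m\zeta_me_m$, where
$\zeta_m=n^{-1}e_m^\ast Z$. By~\eqref{eq:alias} and~\eqref{eq:eigen},
\begin{equation}\label{eq:predictor}
\hat\xi_{\nu,\alpha}(x)=\sum_m\zeta_m\sum_jw_{m,j}(\nu,\alpha)\,e^{2\pi i(m+nj)x},
\qquad
n^{2\nu_0}\,\EE|\zeta_m|^2=\frac{\phi_0}{n}\,e^{g_m^0}.
\end{equation}
For $m\le n/2$, \eqref{eq:q} gives
$1-w_{m,0}\le\sum_{j\ne0}q_j^{-\nu-1/2}\lesssim d_m^{2\nu+1}$. Note that
$2(1-w_{m,0})$ is the $\ell^1$ distance from $w_m$ to the point mass at zero,
and that $e^{g_m}=e^{-(\nu+1/2)u_{m,0}}\sum_jq_j^{-\nu-1/2}$. Using the symmetry
for $m>n/2$, we obtain, for all~$m$ and on $N\times A'$,
\begin{equation}\label{eq:weights}
e^{g_m^0}\lesssim d_m^{-2\nu_0-1},\qquad
1-\|w_m^0\|^2\lesssim d_m^{2\nu_0+1},\qquad
\|w_m-w_m^0\|\lesssim d_m^{2\min(\nu,\nu_0)+1}.
\end{equation}
Furthermore, if $m=\lfloor nx\rfloor$, $\nu_n\to\nu$ in~$N$ and
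$\alpha_n\in A'$, then \eqref{eq:pointwise} gives
\begin{equation}\label{eq:wlimit}
e^{g_m^0}\to\gamma(2\nu_0+1;x),
\qquad
w_m(\nu_n,\alpha_n)\to\Bigl(\frac{|x+j|^{-2\nu-1}}{\gamma(2\nu+1;x)}\Bigr)_j
\quad\text{in }\ell^2(\ZZ).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Choose $N$ containing $\nu$ and $\nu_0$, and $A=\{\alpha\}$. The variable
$\xi(x)-\hat\xi^0(x)$ is uncorrelated with~$Z$, so
\[
\EE\bigl(\xi(x)-\hat\xi_{\nu,\alpha}(x)\bigr)^2
=k_{\theta_0}(0)-\EE\bigl(\hat\xi^0(x)^2\bigr)
+\EE\bigl(\hat\xi_{\nu,\alpha}(x)-\hat\xi^0(x)\bigr)^2 .
\]
Integrate in~$x$, using $k_{\theta_0}(0)=\sum_m\EE|\zeta_m|^2$ and Parseval's
identity in~\eqref{eq:predictor}. This gives
\[
n^{2\nu_0}\,\EE\bigl(\ISE_n(\nu,\alpha)\bigr)=\frac{\phi_0}{n}\sum_mF_m,
\qquad
F_m=e^{g_m^0}\bigl(1-\|w_m^0\|^2+\|w_m-w_m^0\|^2\bigr).
\]
By~\eqref{eq:weights}, $0\le F_m\lesssim1+d_m^\kappa$ with
$\kappa=4\nu-2\nu_0+1$. The average of the $F_m$ is thus $O(n^{-\kappa-1})$ if
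$\kappa<-1$ and $O(\ln n)$ if $\kappa=-1$. These are the first two claims. If
$\kappa>-1$, then $F_{\lfloor nx\rfloor}$ is dominated by a multiple of the
integrable function $1+\min(x,1-x)^\kappa$. Since
$F_m=e^{g_m^0}(1+\|w_m\|^2-2\sum_jw_{m,j}w_{m,j}^0)$, \eqref{eq:wlimit} shows
that $F_{\lfloor nx\rfloor}\to\vartheta_{\nu;\nu_0}(x)$. The third claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimated}]
By Theorem~\ref{thm:fixed} at $(\nu_0,\alpha_0)$ and the triangle inequality in
$L^2(\PP\otimes\mathrm dx)$, it suffices to show that
\[
E_n=n^{2\nu_0}\,\EE\int_0^1\bigl(\hat\xi_{\hat\nu_n,\hat\alpha_n}-\hat\xi^0\bigr)^2\to0 .
\]
Let $\Delta_m=\|w_m(\hat\nu_n,\hat\alpha_n)-w_m^0\|\le2$. The variable $\zeta_m$
is centered Gaussian, so $\EE|\zeta_m|^4\le3(\EE|\zeta_m|^2)^2$. Parseval's
identity, the Cauchy--Schwarz inequality, \eqref{eq:predictor}
and~\eqref{eq:weights} give
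\[
E_n=n^{2\nu_0}\sum_m\EE\bigl(|\zeta_m|^2\Delta_m^2\bigr)
\lesssim\frac1n\sum_md_m^{-2\nu_0-1}\bigl(\EE\Delta_m^4\bigr)^{1/2}.
\]
If $\hat\nu_n\ge\nu_0/2$, then $\Delta_m\lesssim d_m^{\nu_0+1}$
by~\eqref{eq:weights}. By Theorem~\ref{thm:consistency} with $p=8\nu_0+8$, the
opposite event has probability $O(n^{-4\nu_0-4})$, which is
$O(d_m^{4\nu_0+4})$. Hence $\EE\Delta_m^4\lesssim d_m^{4\nu_0+4}$, and the terms
of the last average are uniformly bounded. For each $x\in(0,1)$, consistency and
\eqref{eq:wlimit} give $\Delta_{\lfloor nx\rfloor}\to0$ almost surely. Bounded
convergence, applied first to the expectation and then to the integral in~$x$,
shows that $E_n\to0$.
\end{proof}

\end{document}
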